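# Testing Closeness of Quantum Channels in Diamond Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

Deciding whether two quantum states are equal is much cheaper than learning them. In dimension $d$, testing takes $\Theta(d/\epsilon^2)$ copies, while tomography takes $\Theta(d^2/\epsilon^2)$.

Much less is known for channels in diamond distance, where two channels may be far apart because of a single unknown input. For channels on $d$-dimensional systems, tomography takes on the order of $d^4/\epsilon^2$ queries, and known tools give a tester with $O(d^3/\epsilon^2)$ queries.

We determine the complexity of this problem for non-adaptive testers with arbitrary entangled inputs and collective measurements: it is $\Theta(d^{8/3}/\epsilon^2)$. More generally, it is $\Theta(a^{5/3}b/\epsilon^2)$ for input dimension $a$ and output dimension $b\ge a$. The upper bound holds for two unknown channels and uses only their Choi states. The lower bound holds even when one channel is known to be completely depolarizing. We do not prove a matching lower bound for adaptive testers.

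## 1 Introduction

Quantum property testing asks how many uses of a quantum object are needed to decide whether it has a given property (see [MdW16] for a survey). Its most basic instances are *identity testing*, also called certification, in which an unknown object is compared with a known one, and *closeness testing*, in which both are unknown. For $d$-dimensional states in trace distance, both take $\Theta(d/\epsilon^2)$ copies [OW15, BOW19].

The same questions arise for channels. Suppose that we want to replace one component of a quantum device by another. The two should behave alike on every input, including inputs entangled with the rest of the device. The diamond distance measures exactly this. It is also what makes testing difficult, since the tester is not told which input reveals a difference.

Let $a$ and $b$ be the input and output dimensions. One option is to learn both channels, which takes on the order of $a^2b^2/\epsilon^2$ queries [MB25, CGO+26]. Better bounds are known for restricted testers and special targets. Fawzi, Flammarion, Garivier and Oufkir [FFGO23] showed that non-adaptive testers without quantum memory need $\tilde\Theta(a^2b^{3/2}/\epsilon^2)$ queries to certify the completely depolarizing channel. Rosenthal et al. [RAS+24] extended the upper bound to every known channel, and proved that every target requires $\Omega(\sqrt a/\epsilon)$ queries, even adaptively. Unitary targets were settled in several access models by Chen, Wang and Zhang [CWZ26].

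For general channels and *coherent* testers, which may entangle different queries, matching bounds were not known, to our knowledge. Ghosh, Jackson and Datta [GJD26] recently posed the question for the completely depolarizing channel and studied lower bounds that allow adaptivity. The best upper bound we know how to extract from earlier work is $O(a^2b/\epsilon^2)$. It follows by comparing the diamond norm with the Frobenius norm of the Choi matrix [FFGO23] and applying the Frobenius tester of [BOW19].

**Main contributions.** We settle the coherent non-adaptive case for all $a\le b$, up to constant factors. We give a closeness tester that uses $O(a^{5/3}b/\epsilon^2)$ queries (Theorem 3.1). This improves on the upper bounds above by a polynomial factor. We then show that every non-adaptive tester needs $\Omega(a^{5/3}b/\epsilon^2)$ queries, even to certify the completely depolarizing channel (Theorem 3.2). Thus, for non-adaptive testers in the worst case, it does not help to know one of the channels or to use anything other than Choi states.

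Two cases remain open. We do not determine the complexity when $a>b$. For adaptive testers our upper bound applies, but the only lower bound we prove is the simple $\Omega(ab/\epsilon^2)$ of Proposition 6.4, and we claim no improvement on adaptive lower bounds.

## 2 Preliminaries

We write $\|X\|$, $\|X\|_2$ and $\|X\|_1$ for the operator, Frobenius and trace norms. The letters $C,c$ denote positive absolute constants, which may change from line to line. Throughout, $A=\mathbb C^a$, $B=\mathbb C^b$, $1\le a\le b$, $b\ge2$, and $0<\epsilon\le1/2$. When a matrix $\alpha$ multiplies an operator that has an additional tensor factor $B$, it stands for $\alpha\otimes I_B$. Norms of $\alpha$ itself never include this factor.

The *Choi matrix* of a channel $\Lambda$ from $A$ to $B$ is $J=\sum_{i,j}|i\rangle\langle j|\otimes\Lambda(|i\rangle\langle j|)$. A matrix $J$ arises this way if and only if $J\succeq0$ and $\operatorname{tr}_BJ=I$. One query prepares the *Choi state* $J/a$. Pure inputs entangled with an ancilla correspond to matrices $\alpha$ with $\|\alpha\|_2=1$, and the output is $\alpha J\alpha^\dagger$. For two channels with $\Delta=J_1-J_2$, we have [Wat18]
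$$\|\Lambda_1-\Lambda_2\|_\diamond=\max_{\|\alpha\|_2=1}\|\alpha\Delta\alpha^\dagger\|_1 .$$
By polar decomposition, we may take $\alpha$ to be positive semidefinite of size $a\times a$. The channels are *$\epsilon$-far* if this distance is at least $\epsilon$.

**Background.** Besides standard scalar tail bounds, we use the following facts.

1. *Nets and Gaussian matrices* [Ver18]. Any subset of the unit ball of an $n$-dimensional real normed space contains a $\delta$-net of size at most $(1+2/\delta)^n$. A $q\times q$ standard complex Gaussian matrix has norm at most $C(\sqrt q+t)$ with probability at least $1-2e^{-t^2}$.

2. *Haar concentration* [MM13]. If $f:U(n)\to\mathbb R$ is $1$-Lipschitz for $\|\cdot\|_2$ and $U$ is Haar distributed, then $\Pr[|f(U)-\mathbb Ef|\ge t]\le2e^{-cnt^2}$. A Haar isometry consists of the first columns of a Haar unitary.

3. *Random purification* [TWZ25; PSTW25, Theorem 1.1]. There is a channel that, for every state $\rho$ on $\mathbb C^q$, maps $\rho^{\otimes n}$ to $n$ copies of one random purification of $\rho$ in $\mathbb C^q\otimes\mathbb C^q$.

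4. *Schur–Weyl duality* [FH91]. Under $U(h)\times S_n$, the space $(\mathbb C^h)^{\otimes n}$ splits into inequivalent irreducible blocks, indexed by partitions $\lambda$ of $n$ with at most $h$ rows. With $\ell_i=\lambda_i+h-i$, block $\lambda$ has dimension
$$\frac{n!\,\prod_{i<j}(\ell_i-\ell_j)^2}{\prod_i\ell_i!\ \prod_{j<h}j!}.$$
Let $S_{tu}$ swap factors $t$ and $u$. The sum $\sum_{t\ne u}S_{tu}$ over ordered pairs acts on this block as the scalar $\sum_i\lambda_i(\lambda_i-2i+1)$. If the columns of $\lambda$ have lengths $c_1,c_2,\ldots$, the block contains the unit vector $\psi_\lambda=\bigotimes_j(e_1\wedge\cdots\wedge e_{c_j})$, with each wedge normalized.

**Channel testing problems.** A *non-adaptive tester* prepares an arbitrary joint state of its query registers and an ancilla, makes all queries in parallel, and performs an arbitrary measurement. It is a *closeness tester* if each of the following holds with probability at least $2/3$.

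- Completeness: if $\Lambda_1=\Lambda_2$, it accepts.
- Soundness: if $\Lambda_1$ and $\Lambda_2$ are $\epsilon$-far, it rejects.

An *identity tester* has the same guarantees but knows $\Lambda_2$. A known channel can be simulated, so identity testing is no harder than closeness testing. The *completely depolarizing channel* is $X\mapsto\operatorname{tr}(X)I/b$.

## 3 An overview of our results and techniques

### 3.1 Testing closeness of two unknown channels

**Theorem 3.1.** *There is a non-adaptive closeness tester that uses $O(a^{5/3}b/\epsilon^2)$ copies of each Choi state.*

The tester distinguishes two ways in which channels can be far apart.

**Differences of high rank.** If no input of rank at most $R$ reveals the difference, we show that $\|\Delta\|_2^2=\Omega(\epsilon^2R/b)$. A Frobenius test detects this with $O(a^2b/(R\epsilon^2))$ copies.

**Differences of low rank.** Otherwise, the difference is visible on input subspaces of some dimension $r\le R$. There are $e^{O(ar)}$ candidates for these subspaces. We test all of them on the same copies, using the quantum OR technique of Harrow, Lin and Montanaro [HLM17]. This costs $O(a^{3/2}R^{1/2}b/\epsilon^2)$ copies. The two costs balance at $R=a^{1/3}$. Combining a global test with a scan in this way is familiar from sparse submatrix detection [BI13].

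**Reshaping.** The scan needs a state tester whose probability of false rejection is exponentially small. The Frobenius statistic does not give this at the required cost, because large eigenvalues make its tails too heavy. We therefore learn an upper bound on one state and use it to split the large eigenvalues before testing. The splitting is a matrix version of the flattening of Diakonikolas and Kane [DK16]. Reshaping according to a learned hypothesis before an $\ell_2$ test is also used in [AKR19].

### 3.2 Lower bounds

**Theorem 3.2.** *Every non-adaptive identity tester for the completely depolarizing channel makes $\Omega(a^{5/3}b/\epsilon^2)$ queries.*

As in [FFGO23], we perturb the depolarizing channel in hidden input directions. Our perturbation lives on a random subspace of dimension about $a^{1/3}$. The proof is a truncated second moment argument; see [OWa25] for the second moment method in state certification.

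The difficulty is that the input may be entangled across all queries. Symmetry reduces the analysis to the vectors $\psi_\lambda$, for which the second moment is an average of products of determinants. Inserting a suitable diagonal matrix leaves this moment unchanged and lets us bound it uniformly in $\lambda$.

## 4 Testing closeness of states with rare false rejections

In this section, $\rho_1,\rho_2$ are unknown states on $\mathbb C^q$, and $h\ge2$ is an integer. The probability of false rejection will be at most $e^{-h^2}$. We measure differences in the norm
$$\|Z\|_{[b]}=\max\{|\operatorname{tr}XZ|:\ \|X\|\le1,\ \|X\|_2^2\le b\}.$$

### 4.1 The learner

We apply Hayashi's measurement [Hay98] after random purification, as in [PSTW25]. We need only a one-sided estimate.

**Lemma 4.1.** *Given $n\ge Ch(q+h^2)$ copies of a state $\rho$ on $\mathbb C^q$, one can output a matrix $\hat\rho\succeq0$ with $\operatorname{tr}\hat\rho\le128$ such that $\rho\preceq\hat\rho+I/h$ with probability at least $1-e^{-h^2}/2$.*

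*Proof.* Apply Fact 3 and condition on the purification $\psi$. View it as a $q\times q$ matrix, so that $\psi\psi^\dagger=\rho$. Hayashi's measurement has elements proportional to $|u\rangle\langle u|^{\otimes n}du$. It returns a unit vector $u$ with density proportional to $|\langle u,\psi\rangle|^{2n}$.

Multiply $u$ by the square root of an independent $\mathrm{Gamma}(n+q^2)$ variable. The resulting matrix $\Phi$ has density proportional to $|\langle\Phi,\psi\rangle|^{2n}e^{-\|\Phi\|_2^2}$. Thus its component orthogonal to $\psi$ is standard complex Gaussian, and its coefficient along $\psi$ has squared modulus distributed as $\mathrm{Gamma}(n+1)$. Adding and subtracting an independent standard Gaussian multiple of $\psi$, we can write
$$\Phi=\zeta\psi+\Gamma,$$
where $\Gamma$ is a standard complex Gaussian matrix.

Let $\nu=C\sqrt{q+h^2}$. With probability at least $1-e^{-h^2}/2$, we have $\|\Gamma\|\le\nu$ and $n/4\le|\zeta|^2\le4n$. Let $\Sigma$ be the part of $\Phi\Phi^\dagger$ with eigenvalues above $4\nu^2$. On this event,
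$$\tfrac n4\rho\preceq(\Phi-\Gamma)(\Phi-\Gamma)^\dagger\preceq2\Phi\Phi^\dagger+2\nu^2I\preceq2\Sigma+10\nu^2I .$$
By Weyl's inequality, each singular value of $\Phi$ above $2\nu$ is at most twice the corresponding singular value of $\zeta\psi$. Hence $\operatorname{tr}\Sigma\le16n$ on the same event.

Output $8\Sigma/n$ if its trace is at most $128$, and output $0$ otherwise. The claim follows once $n\ge40\nu^2h$. ∎

### 4.2 Reshaping the states

Diagonalize $\hat\rho=\sum_it_i|i\rangle\langle i|$ and define
$$w_i=\lceil ht_i\rceil+1,\qquad K_j=\sum_{i:\,w_i\ge j}w_i^{-1/2}|i\rangle\langle i|,\qquad \mathcal S(Z)=\bigoplus_{j=1}^{\max_i w_i}K_jZK_j .$$
Since $\sum_jK_j^2=I$, the map $\mathcal S$ is a channel.

**Lemma 4.2.** *Suppose $\hat\rho\succeq0$ and $\operatorname{tr}\hat\rho\le128$.*

*(i) If a state $\rho$ satisfies $\rho\preceq\hat\rho+I/h$, then $\|\mathcal S(\rho)\|\le1/h$.*

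*(ii) Every matrix $Z$ satisfies $\|Z\|_{[b]}^2\le(4b+256h)\|\mathcal S(Z)\|_2^2$.*

*Proof.* For (i), we have $\rho\preceq\operatorname{diag}(w)/h$, and each $K_j\operatorname{diag}(w)K_j$ is a projection.

For (ii), entry $(i,i')$ appears in $\min(w_i,w_{i'})$ blocks, so
$$\|\mathcal S(Z)\|_2^2=\sum_{i,i'}\frac{|Z_{ii'}|^2}{\max(w_i,w_{i'})}.$$
By Cauchy–Schwarz, $|\operatorname{tr}XZ|^2\le\|\mathcal S(Z)\|_2^2\sum_{i,i'}|X_{i'i}|^2(w_i+w_{i'})$. We have $w_i\le ht_i+2$, and every row and column of $X$ has length at most $\|X\|$. The last sum is therefore at most $4\|X\|_2^2+256h\|X\|^2$. ∎

### 4.3 The state testing algorithm

We use a randomized form of the statistic of [BOW19]. Given states $\sigma_+,\sigma_-$, draw independent uniform signs $s_1,\ldots,s_n$. On the state $\sigma_{s_1}\otimes\cdots\otimes\sigma_{s_n}$, measure
$$T=\sum_{t\ne u}s_ts_uS_{tu}.$$
We also write $T$ for the outcome. The next two lemmas are proved in Section 4.4.

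**Lemma 4.3** (adapted from [BOW19]). *Let $\mu=\|\sigma_+-\sigma_-\|_2^2/4$. Then $\mathbb ET=n(n-1)\mu$ and $\operatorname{Var}T\le2n^2+4n^3\mu$.*

For $n\ge2$ and $\mu>0$, Chebyshev's inequality then gives
$$\Pr[T<n^2\mu/4]\le\frac{32}{(n\mu)^2}+\frac{64}{n\mu}.\tag{1}$$

**Lemma 4.4.** *There is an absolute constant $C_1$ with the following property. If $\sigma_+=\sigma_-$ has operator norm at most $1/h$, and $n\ge h^3$, then $\mathbb ET^k\le(C_1nh)^k$ for $k=2h^2$.*

> **Algorithm 1: State-Tester$(q,b,h,\eta)$**
>
> 1. Set $n=\lceil C(h(b+h)/\eta^2+hq+h^3)\rceil$ for a large constant $C$.
> 2. Run the learner on $n$ copies of $\rho_1$, and construct $\mathcal S$ from its output.
> 3. Using fresh copies, measure $T$ for $\sigma_+=\mathcal S(\rho_1)$ and $\sigma_-=\mathcal S(\rho_2)$.
> 4. Reject if $T\ge eC_1nh$. Otherwise accept.

**Theorem 4.5.** *Algorithm 1 uses at most $2n$ copies of each state. If $\rho_1=\rho_2$, it rejects with probability at most $e^{-h^2}$. If $\|\rho_1-\rho_2\|_{[b]}\ge\eta$, it rejects with probability at least $0.99$.*

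*Proof.* Suppose the states are equal. The learner fails with probability at most $e^{-h^2}/2$. If it succeeds, Lemmas 4.2(i) and 4.4 and Markov's inequality bound the rejection probability by $e^{-2h^2}\le e^{-h^2}/2$.

Suppose $\|\rho_1-\rho_2\|_{[b]}\ge\eta$. For every output of the learner, Lemma 4.2(ii) gives $\mu\ge\eta^2/(16b+1024h)$. Hence $n\mu\ge Ch/1024$, where $C$ is the constant of step 1. For large $C$, the threshold is below $n^2\mu/4$ and the right side of (1) is at most $0.01$. ∎

### 4.4 Proofs for Section 4.3

*Proof of Lemma 4.3.* Put $\delta=(\sigma_+-\sigma_-)/2$ and $\tau=(\sigma_++\sigma_-)/2$. When we average a term over the signs, a register contributes $\delta$ if its index occurs an odd number of times, and $\tau$ otherwise. Thus $\mathbb ET=n(n-1)\operatorname{tr}\delta^2$.

In $\mathbb ET^2$, disjoint pairs contribute at most $(\mathbb ET)^2$. Pairs sharing one index contribute at most $4n^3\operatorname{tr}(\tau\delta^2)\le4n^3\mu$. Pairs sharing both indices contribute at most $2n^2$. ∎

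*Proof of Lemma 4.4.* Let $\tau$ be the common state. Expand $T^k$ and average over the signs. Each surviving term has the form $\prod_\gamma\operatorname{tr}\tau^{|\gamma|}$, where $\gamma$ ranges over the cycles of a permutation. Since $0\le\operatorname{tr}\tau^j\le h^{1-j}$, it suffices to treat $\tau=I/h$ on $\mathbb C^h$.

Let $\{E_x\}$ be an orthonormal basis of the traceless Hermitian $h\times h$ matrices. The swap equals $I/h+\sum_xE_x\otimes E_x$, and $\sum_xE_x^2=(h-1/h)I$. For $U\subseteq[n]$, define
$$Y_x(U)=\sum_{t\in U}E_x^{(t)},\qquad Q(U)=\sum_xY_x(U)^2,\qquad Q=Q([n]).$$
If $U_\pm$ are the sets of registers with each sign, then
$$T=\sum_x\big(Y_x(U_+)-Y_x(U_-)\big)^2+\frac1h\Big(\sum_ts_t\Big)^2-nh.\tag{2}$$

Write $|X|_k=(h^{-n}\,\mathbb E\operatorname{tr}|X|^k)^{1/k}$. The first term of (2) lies between $0$ and $2Q(U_+)+2Q(U_-)$. The normalized partial trace of $Q$ over the complement of $U$ equals $Q(U)$ plus a nonnegative scalar. Normalized partial traces contract this norm, so $|Q(U)|_k\le|Q|_k$. By Khintchine's inequality, the second term of (2) has norm at most $2kn/h=4nh$. Hence $|T|_k\le4|Q|_k+5nh$, and it remains to bound $|Q|_k$.

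Let $M=h(h-1)/2$ and $N=n+M$, and put $v(\ell)=\sum_i(\ell_i-N/h)^2$. By Fact 4, the eigenvalue of $Q$ on block $\lambda$ is
$$\sum_i\lambda_i(\lambda_i-2i+1)+nh-\frac{n^2}h=v(\ell)-\frac{h(h^2-1)}{12}\le v(\ell).$$

Let $p$ be the multinomial distribution of $N$ uniform balls in $h$ bins. We use three estimates:
$$\frac{n!}{N!}\le n^{-M},\qquad\prod_{i<j}(\ell_i-\ell_j)^2\le\Big(\frac{hv(\ell)}M\Big)^M,\qquad\prod_{j<h}j!\ge\Big(\frac h{2e}\Big)^M.$$
The second is AM–GM. The third follows from $j!\ge(j/e)^j$ and the convexity of $x\log x$. With the dimension formula, they give
$$h^{-n}\dim(\text{block }\lambda)\le p(\ell)\Big(\frac{8e\,v(\ell)}{nh}\Big)^M,\qquad\text{so}\qquad |Q|_k^k\le\Big(\frac{8e}{nh}\Big)^M\mathbb E_p\,v^{k+M}.\tag{3}$$

For a unit vector $y\in\mathbb R^h$ and $\ell\sim p$, the quantity $\sum_iy_i(\ell_i-N/h)$ is a sum of $N\le2n$ independent centered variables. Each is bounded by $2$ and has variance at most $1/h$. Put $j=2(k+M)$, so that $h\le j\le5h^2$. By Bernstein's inequality, the $L_j$ norm of this sum is at most
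$$C\big(\sqrt{jN/h}+j\big)\le C\sqrt{nh},$$
where we used $n\ge h^3$. The number $\sqrt v$ is at most twice the maximum of these sums over a $1/2$-net of size $5^h$. Since $j\ge h$, taking the maximum costs a factor of at most $5$ in $L_j$. Thus $\mathbb E_pv^{k+M}\le(Cnh)^{k+M}$. Since $M\le k$, (3) gives $|Q|_k\le Cnh$. ∎

## 5 Testing closeness of channels

Let $R$ be the largest power of two not exceeding $a^{1/3}$.

### 5.1 Finding candidate subspaces

For each $r\in\{1,2,4,\ldots,R\}$, fix a $1/100$-net $\mathcal N_r$ of the isometries $\mathbb C^r\to A$ in operator norm. By Fact 1, we may assume $|\mathcal N_r|^2\le201^{4ar}\le e^{22ar}$.

A *candidate* is a triple $(r,V,W)$ with $V,W\in\mathcal N_r$. Its *filter* is the $a\times2r$ matrix $F=[V\ \ W]/\sqrt2$. Since $FF^\dagger\preceq I$, we can apply $F^\dagger$ to the first register of a Choi state as one outcome of a measurement. For every channel, this outcome has probability $r/a$. It leaves the state $F^\dagger JF/r$, of dimension $2rb$.

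**Lemma 5.1.** *If $\Lambda_1$ and $\Lambda_2$ are $\epsilon$-far, then at least one of the following holds.*

*(i) $\|\Delta\|_2^2\ge\epsilon^2R/(16b)$.*

*(ii) Some candidate satisfies $\|F^\dagger\Delta F/r\|_{[b]}\ge\eta_r$, where $\eta_r=\epsilon(rR)^{-1/4}/120$.*

*Proof.* Let $f_r$ be the maximum of $\|\alpha^\dagger\Delta\beta\|_1$ over matrices $\alpha,\beta$ with $a$ rows, rank at most $r$, and Frobenius norm at most $1$. By singular value decomposition, it is attained by $a\times r$ matrices. Set $f_{1/2}=0$.

Choose $\alpha\succeq0$ with $\|\alpha\|_2=1$ and $\|\alpha\Delta\alpha\|_1\ge\epsilon$. Write $\alpha=\alpha_1+\alpha_2$, where $\alpha_1$ keeps the $R$ largest eigenvalues. Then $\|\alpha_2\|\le R^{-1/2}$ and
$$\alpha\Delta\alpha=\alpha_1\Delta\alpha_1+\alpha_2\Delta\alpha+\alpha_1\Delta\alpha_2.$$
Hölder's inequality gives $\epsilon\le f_R+2\sqrt{b/R}\,\|\Delta\|_2$. If (i) fails, it follows that $f_R\ge\epsilon/2$.

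In that case, let $r\le R$ be the smallest power of two with
$$f_r\ge\frac\epsilon2\Big(\frac rR\Big)^{1/4}.$$
Then $f_{r/2}\le2^{-1/4}f_r$. Now take $a\times r$ matrices $\alpha,\beta$ attaining $f_r$. Split each into the part with its $\lfloor r/2\rfloor$ largest singular values and a remainder. The remainders $\alpha_2,\beta_2$ have operator norm at most $\sqrt{2/r}$, and
$$\alpha^\dagger\Delta\beta=\alpha_1^\dagger\Delta\beta_1+\alpha^\dagger\Delta\beta_2+\alpha_2^\dagger\Delta\beta_1 .$$
One of the last two terms has trace norm at least $(1-2^{-1/4})f_r/2$. Taking its adjoint if necessary, we may assume that the remainder is the right factor.

By polar decomposition, write the two factors of this term as $V_0g$ and $W_0g'$. Here $V_0,W_0$ are isometries, $\|g\|_2\le1$ and $\|g'\|\le\sqrt{2/r}$. We obtain
$$\|g^\dagger V_0^\dagger\Delta W_0\|_1\ge\frac{1-2^{-1/4}}{2\sqrt2}f_r\sqrt r\ge\frac{f_r\sqrt r}{18}.$$
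Replace $V_0,W_0$ by nearest points $V,W\in\mathcal N_r$. We have $\|(V-V_0)g\|_2\le1/100$ and $\|W-W_0\|_2\le\sqrt r/100$. By the definition of $f_r$, each replacement changes the norm by at most $f_r\sqrt r/100$. Hence $\|g^\dagger V^\dagger\Delta W\|_1\ge f_r\sqrt r/30$.

This trace norm equals $\operatorname{tr}(XV^\dagger\Delta W)$ for $X=U(g^\dagger\otimes I_B)$ and some unitary $U$. Note that $\|X\|\le1$ and $\|X\|_2^2\le b$. Since $V^\dagger\Delta W/(2r)$ is a block of $F^\dagger\Delta F/r$,
$$\|F^\dagger\Delta F/r\|_{[b]}\ge\frac{f_r}{60\sqrt r}\ge\eta_r.\qquad∎$$

### 5.2 Channel closeness tester

The tests for different candidates need not commute. The following form of the quantum OR lemma combines them.

**Lemma 5.2** (adapted from [HLM17]). *Let $0\preceq M_j\preceq I$, and let $\Pi$ project onto the eigenspaces of $\sum_jM_j$ with eigenvalue above $1/100$. For every state $\omega$,*
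$$\operatorname{tr}\Pi\omega\le100\sum_j\operatorname{tr}M_j\omega,\qquad\sqrt{\operatorname{tr}\Pi\omega}\ge\max_j\sqrt{\operatorname{tr}M_j\omega}-\tfrac1{10}.$$

*Proof.* The first bound follows from $\Pi\preceq100\sum_jM_j$. For the second, note that $\|M_j^{1/2}(I-\Pi)\|\le1/10$. Hence $\|M_j^{1/2}\omega^{1/2}\|_2\le1/10+\|\Pi\omega^{1/2}\|_2$. ∎

> **Algorithm 2: Channel-Closeness-Tester$(a,b,\epsilon)$**
>
> 1. Set $m=\lceil Ca^{5/3}b/\epsilon^2\rceil$ for a large constant $C$, and $\mu_0=\epsilon^2R/(64a^2b)$.
> 2. Measure $T$ on the two Choi states with $n=m$. Reject if $T\ge m^2\mu_0/4$.
> 3. For each candidate $j=(r,V,W)$, let $M_j$ be the rejecting operator of the following procedure on $m$ copies of each Choi state. Apply the filter to every copy. Run State-Tester$(2rb,b,\lceil\sqrt{30ar}\,\rceil,\eta_r)$ on the surviving copies, and accept if too few survive.
> 4. On $m$ fresh copies of each Choi state, measure the projection $\Pi$ of Lemma 5.2. Reject on outcome $\Pi$, and accept otherwise.

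Step 3 only defines operators and uses no copies. We make no claim about running time.

*Proof of Theorem 3.1.* The algorithm uses at most $2m$ copies of each Choi state. Since $r\le R\le a\le b$, the number of copies required by the state tester at rank $r$ is
$$O\Big(\frac{\sqrt{ar}\;b\sqrt{rR}}{\epsilon^2}+\sqrt{ar}\;rb+(ar)^{3/2}\Big)=O\Big(\frac{rb\sqrt{aR}}{\epsilon^2}\Big)=O\Big(\frac ra\cdot\frac{a^{5/3}b}{\epsilon^2}\Big).$$
The number of survivors from each channel is binomial with mean $mr/a$. For large $C$, the Chernoff bound shows that a given candidate has enough survivors with probability at least $0.99$.

*Completeness:* Suppose $\Lambda_1=\Lambda_2$. By Lemma 4.3, step 2 rejects with probability at most $32/(m\mu_0)^2$. This is at most $0.01$, because $m\mu_0\ge C/128$. By Theorem 4.5 and Lemma 5.2, step 4 rejects with probability at most
$$100\sum_re^{22ar}e^{-30ar}\le0.04.$$

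*Soundness:* Suppose the channels are $\epsilon$-far. In case (i) of Lemma 5.1, we have $\|\Delta/a\|_2^2/4\ge\mu_0$, so step 2 rejects with probability at least $0.99$ by (1). In case (ii), the procedure of some candidate rejects with probability at least $0.98$. Step 4 then rejects with probability at least $(\sqrt{0.98}-0.1)^2>2/3$. ∎

## 6 Lower bounds

We first describe the hard channels. We then reduce arbitrary inputs to the vectors $\psi_\lambda$ and bound a second moment for each of them.

### 6.1 The hard channels

Let $r=\lfloor a^{1/3}\rfloor$, so that $r^3\le a\le8r^3$, and let $\theta=3\epsilon/2\le1$. Fix orthogonal subspaces $B_1,B_2\subseteq B$ of dimension $\lfloor b/2\rfloor$. Let $U$ be a Haar unitary from $\mathbb C^r\otimes B_1$ to $\mathbb C^r\otimes B_2$, extended by zero. Let $V:\mathbb C^r\to A$ be an independent Haar isometry. Define
$$G=U+U^\dagger,\qquad H=\theta VGV^\dagger,\qquad J=(I+H)/b.$$
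Since $\|G\|=1$ and $\operatorname{tr}_BG=0$, the matrix $J$ defines a channel. The input $\alpha=V^\dagger/\sqrt r$ shows that its distance from the completely depolarizing channel is at least $\theta\|G\|_1/(rb)\ge\epsilon$.

The function $\operatorname{Re}\operatorname{tr}XG$ has mean zero and is $\sqrt2\|X\|_2$-Lipschitz in $U$. By Fact 2,
$$\mathbb E\,e^{\operatorname{Re}\operatorname{tr}XG}\le e^{\kappa\|X\|_2^2}\quad\text{for all }X,\qquad\text{where }\kappa=\frac C{rb}.\tag{4}$$

We also need a standard consequence of (4) (cf. [HKZ12]). Let $\mathcal L$ be a complex-linear map between matrix spaces, with singular values $z_j$ for the Frobenius inner product. Then
$$8\kappa\max_jz_j^2\le1\quad\Longrightarrow\quad\mathbb E\,e^{\|\mathcal L(G)\|_2^2}\le e^{8\kappa\sum_jz_j^2}.\tag{5}$$
Indeed, $e^{\|x\|_2^2}=\mathbb E_ge^{\sqrt2\operatorname{Re}\langle g,x\rangle}$ for a standard Gaussian $g$ in the underlying real space. Applying (4) and integrating over $g$ bounds the expectation in (5) by $\prod_j(1-4\kappa z_j^2)^{-1}$, which gives the claim.

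### 6.2 Reducing to highest-weight inputs

Fix a number of queries $m$, and let $L=\mathbb E(I+H)^{\otimes m}$. For a partition $\lambda$ of $m$ with at most $a$ rows, write
$$\langle X\rangle_\lambda=b^{-m}\langle\psi_\lambda|\operatorname{tr}_{B^{\otimes m}}X|\psi_\lambda\rangle.$$
This is the expectation of $X$ in a state. Since $\operatorname{tr}_BH=0$, we have $\langle(I+H)^{\otimes m}\rangle_\lambda=1$ for every $H$ in our family.

**Lemma 6.1.** *For every non-adaptive $m$-query tester, the acceptance probability on the completely depolarizing channel exceeds the average acceptance probability on the hard channels by at most*
$$\max_\lambda\,2\sqrt{2-2\langle\sqrt L\rangle_\lambda}.$$

*Proof.* We may assume that the input is pure. It is then described by a matrix $\alpha$ acting on $A^{\otimes m}$ with $\|\alpha\|_2=1$. If $M$ is the accepting operator, the difference of the probabilities is
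$$b^{-m}\operatorname{tr}\big[\alpha^\dagger M\alpha\,(I-L)\big]\le\operatorname{tr}(\alpha^\dagger\alpha\,\Omega)\le\|\Omega\|,\qquad\Omega=b^{-m}\operatorname{tr}_{B^{\otimes m}}|I-L|.$$
Since $V$ is Haar distributed, $\Omega$ commutes with the action of $U(a)$. It also commutes with $S_m$. By Fact 4 it is a scalar on each block, so $\|\Omega\|=\max_\lambda\langle|I-L|\rangle_\lambda$. Finally, apply Cauchy–Schwarz to $|I-L|=|I-\sqrt L|\,(I+\sqrt L)$ and use $\langle L\rangle_\lambda=1$. ∎

### 6.3 Bounding the second moment

Fix $\lambda$. Let $d_i=\sqrt{\lambda_i}$ and $D=\operatorname{diag}(d_1,\ldots,d_a)$, so that $\|D\|_2^2=m$. Let $P$ project onto the first $r$ coordinates. For a constant $K\ge1$, call $V$ *good* if
$$\|PV\|^2\le Kr/a\qquad\text{and}\qquad\|(I-P)DV\|^2\le Km/a.$$

**Lemma 6.2.** *For a sufficiently large absolute constant $K$, the isometry $V$ is good with probability at least $0.999$.*

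*Proof.* For a fixed matrix $X$ and unit vector $u\in\mathbb C^r$, the function $\|XVu\|$ has mean at most $\|X\|_2/\sqrt a$ and Lipschitz constant at most $\|X\|$. Apply Fact 2 and a union bound over a $1/2$-net of size $5^{2r}$. With probability at least $0.9995$,
$$\|XV\|\le C\big(\|X\|_2+\sqrt r\,\|X\|\big)/\sqrt a.$$
Use this for $X=P$ and for $X=(I-P)D$. In the second case $\|X\|^2\le m/r$, because the $\lambda_i$ are nonincreasing. ∎

Fix this $K$, and let $L_0=\mathbb E[\mathbf 1_{V\text{ good}}(I+H)^{\otimes m}]$.

**Lemma 6.3.** *There is an absolute constant $c_0>0$ such that $\langle L_0^2\rangle_\lambda\le1.001$ whenever $m\le c_0a^{5/3}b/\epsilon^2$.*

*Proof.* **Inserting $D$.** Goodness is unchanged when $V$ is multiplied on the left by a diagonal unitary. Hence $L_0$ commutes with the $m$-th tensor power of every diagonal unitary on $A$. It therefore preserves the subspace spanned by basis tensors in which each $e_i$ occurs $\lambda_i$ times, tensored with $B^{\otimes m}$.

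This subspace contains $\psi_\lambda\otimes B^{\otimes m}$, and $D^{\otimes m}$ acts on it as the scalar $\chi=\prod_{i:\lambda_i>0}d_i^{\lambda_i}$. Consequently,
$$\langle L_0^2\rangle_\lambda=\chi^{-1}\langle L_0D^{\otimes m}L_0\rangle_\lambda.$$

Let primes denote an independent copy of the hard channel, and put $Y=\operatorname{tr}_B(HDH')/b$. Then
$$\tfrac1b\operatorname{tr}_B\big[(I+H)D(I+H')\big]=D+Y.$$
Write $X_{[c]}$ for the leading $c\times c$ submatrix of $X$. We have $\langle\psi_\lambda|X^{\otimes m}|\psi_\lambda\rangle=\prod_j\det X_{[c_j]}$, and in particular $\chi=\prod_j\det D_{[c_j]}$. These minors involve only indices with $d_i>0$. Setting $\tilde Y_{ii'}=Y_{ii'}/\sqrt{d_id_{i'}}$ for such indices, we get
$$\langle L_0^2\rangle_\lambda=\mathbb E\Big[\mathbf 1_{V,V'\text{ good}}\prod_j\det\big(I+\tilde Y_{[c_j]}\big)\Big].$$

Every square matrix satisfies $|\det(I+X)|\le\exp(\operatorname{Re}\operatorname{tr}X+\|X\|_2^2/2)$. To see this, apply $x\le e^{x-1}$ to the eigenvalues of $(I+X)^\dagger(I+X)$. The entry $(i,i')$ occurs in $\min(\lambda_i,\lambda_{i'})\le d_id_{i'}$ of the minors, with equality when $i=i'$. Therefore,
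$$\langle L_0^2\rangle_\lambda\le\mathbb E\Big[\mathbf 1_{V,V'\text{ good}}\exp\big(\operatorname{Re}\operatorname{tr}DY+\tfrac12\|Y\|_2^2\big)\Big].\tag{6}$$

**Averaging over $G$ and $G'$.** Fix $V,V'$. Put $Z=V^\dagger DV'$ and $y=\kappa\theta^2\|Z\|_2^2$, and assume for now that $y\le b/8$. We have
$$\operatorname{tr}DY=\frac{\theta^2}b\operatorname{tr}(GZG'Z^\dagger),\qquad\|Y\|_2=\frac{\theta^2}b\|\operatorname{tr}_B(GZG')\|_2.$$

Applying (4) to $G$ gives $\mathbb E\,e^{2\operatorname{Re}\operatorname{tr}DY}\le\mathbb E\,e^{\|\mathcal L_1(G')\|_2^2}$, where $\mathcal L_1(X)=(2\sqrt\kappa\,\theta^2/b)\,ZXZ^\dagger$. The squared singular values of $\mathcal L_1$ are at most $4\kappa\theta^4\|Z\|^4/b^2$, and their sum is $4\kappa\theta^4\|Z\|_2^4$. So (5) applies and gives
$$\mathbb E\,e^{2\operatorname{Re}\operatorname{tr}DY}\le e^{32y^2}.$$

Next fix $G'$, and let $\mathcal L_2(X)=(\theta^2/b)\operatorname{tr}_B(XZG')$. Its adjoint sends an $r\times r$ matrix $X$ to $(\theta^2/b)(X\otimes I_B)G'Z^\dagger$. Thus its squared singular values are at most $\theta^4\|Z\|^2/b$. Evaluating the adjoint on the $r^2$ matrix units shows that their sum is at most $r\theta^4\|Z\|_2^2/b$. Since $r\le b$ and $\theta\le1$, (5) gives $\mathbb E\,e^{\|Y\|_2^2}\le e^{8y}$.

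By Cauchy–Schwarz,
$$\mathbb E_{G,G'}\exp\big(\operatorname{Re}\operatorname{tr}DY+\tfrac12\|Y\|_2^2\big)\le e^{16y^2+4y}.\tag{7}$$

**Averaging over $V$ and $V'$.** Let $P_V$ project onto the range of $(I-P)DV$, which has dimension at most $r$. Given $V$, the quantity $\|P_VV'\|_2$ is $1$-Lipschitz in $V'$. Its mean is at most $r/\sqrt a$, and it never exceeds $\sqrt r$. Define
$$\xi=\max\{0,\ \sqrt a\,\|P_VV'\|_2-r\}.$$
By Fact 2,
$$\Pr[\xi\ge t]\le2e^{-ct^2},\qquad\xi^2\le ar\le8r^4.\tag{8}$$

When $V$ and $V'$ are both good, splitting $D=PD+(I-P)D$ gives
$$\|Z\|_2\le\|PV\|\,\|D\|_2\,\|PV'\|+\|(I-P)DV\|\,\|P_VV'\|_2\le\frac{2K\sqrt m}a(r+\xi).$$
Substitute $\kappa=C/(rb)$ and $m\le c_0a^{5/3}b/\epsilon^2$, and use $a^{1/3}\ge r$. We obtain
$$y\le\gamma(1+\xi^2/r^2),$$
where $\gamma$ is an absolute constant times $c_0$.

Take $\gamma\le1/16$. Since $\xi^2/r^2\le a\le b$, we have $y\le b/8$, as assumed above. By (8), we also have $\xi^4/r^4\le8\xi^2$, and so $16y^2+4y\le C\gamma(1+\xi^2)$. Combining this with (6) and (7) yields
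$$\langle L_0^2\rangle_\lambda\le\mathbb E\,e^{C\gamma(1+\xi^2)}.$$
By the tail bound in (8), the right side tends to $1$ as $\gamma\to0$, uniformly in all other parameters. Choose $c_0$ accordingly. ∎

*Proof of Theorem 3.2.* Let $m\le c_0a^{5/3}b/\epsilon^2$, and fix $\lambda$. We have $L\succeq L_0\succeq0$, and the square root is operator monotone. Also, $\sqrt x\ge(3x-x^2)/2$ for all $x\ge0$. Since $\langle L_0\rangle_\lambda=\Pr[V\text{ is good}]$, Lemmas 6.2 and 6.3 give
$$2\langle\sqrt L\rangle_\lambda\ge3\langle L_0\rangle_\lambda-\langle L_0^2\rangle_\lambda\ge1.996.$$
By Lemma 6.1, the gap between the two acceptance probabilities is at most $2\sqrt{0.004}<1/3$. Every hard channel is $\epsilon$-far from the target, so no $m$-query non-adaptive tester is correct. ∎

Lemma 6.1 requires the input to be prepared before any output is available. For comparison, we record what a standard embedding gives without this restriction.

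**Proposition 6.4.** *Every identity tester for the completely depolarizing channel, adaptive or not, makes $\Omega(ab/\epsilon^2)$ queries.*

*Proof.* Given copies of a state $\rho$ on $B$, choose $i\in[a]$ uniformly. Simulate an $m$-query tester on the channel that measures its input in the standard basis, outputs $\rho$ on outcome $i$, and outputs $I/b$ otherwise. Stop and reject if more than $100m/a$ copies of $\rho$ are needed.

If $\rho=I/b$, the measurement outcomes are independent of $i$, so we stop early with probability at most $0.01$. If $\|\rho-I/b\|_1\ge\epsilon$, the simulated channel is $\epsilon$-far from the target. We have thus tested whether $\rho=I/b$ with $100m/a$ copies and success probability at least $0.65$. This task requires $\Omega(b/\epsilon^2)$ copies [OW15]. ∎
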